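\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Cyclic cyclotomic algebras and the Schur group]
{A short proof of the finite index criterion for the subgroup generated
by cyclic cyclotomic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herman, Olteanu and del R\'{\i}o gave a Galois-theoretic criterion for the
cyclic cyclotomic algebras over an abelian number field $K$ to generate a
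subgroup of finite index in the $p$-part of the Schur group. We give a short
proof that does not rely on the known formulas for maximal local indices. It
reduces all cases of the criterion to one condition. It also shows that an
integer in the original statement must be corrected when $p=2$ and
$\sqrt{-1}\in K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite abelian extension of $\Q$. A \emph{cyclotomic algebra} over
$K$ is a crossed product $(E/K,\alpha)=\bigoplus_{g\in\Gal(E/K)}Eu_g$, where
$E/K$ is a cyclotomic extension and the values of the factor set $\alpha$ are
roots of unity. It is \emph{cyclic cyclotomic} if $\Gal(E/K)$ is cyclic. By the
Brauer--Witt Theorem \cite{Yam}, the Brauer classes of cyclotomic algebras make
up the Schur group $S(K)$. Those of the cyclic cyclotomic algebras generate a
subgroup $CC(K)$.

Herman, Olteanu and del R\'{\i}o \cite{HOR} studied when $[S(K):CC(K)]$ is
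finite. Their argument depends on a formula for the largest local index of a
Schur algebra. That formula is due to Janusz \cite{Jan2} in most cases. The
remaining case was taken up by Pendergrass \cite{Pen} and settled in
\cite{HOR2}, by means of a description by generators and relations of the
factor sets of an abelian group acting on a cyclic $p$-group. The purpose of
this note is to prove the criterion of \cite{HOR} without any of this.

We write $\zeta_n$ for a primitive $n$-th root of unity, $\mu_n=\GEN{\zeta_n}$,
$|g|$ for the order of $g$, and $X_p$ for the $p$-primary part of a torsion
abelian group $X$. The problem can be treated one prime at a time, and
$S(K)_p=1$ unless $\zeta_p\in K$ \cite{BS}. So we fix a prime $p$ with
$\zeta_p\in K$, and let $W=\mu_{p^a}$ be the group of all roots of unity of
$p$-power order in $K$. Let $m$ be the least even integer with
$K\subseteq L=\Q(\zeta_m)$, and let $s=v_p(m)$. Following \cite{HOR}, put
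$$b=\begin{cases}
s & \text{if $p^a>2$},\\
s+v_2([K\cap\Q(\zeta_{2^s}):\Q])+2 &
   \text{if $p^a=2$ and $K(\zeta_{2^{s+2}})/K$ is not cyclic},\\
s+1 & \text{otherwise}.
\end{cases}$$
All that we shall use about $b$ is that $b\ge s\ge a$ and $p^b>2$. Set
$\zeta=\zeta_{p^{a+b}}$, $F=L(\zeta)$ and
\begin{gather*}
\Gamma=\Gal(F/\Q),\qquad G=\Gal(F/K),\\
C=\Gal(F/K(\zeta)),\qquad D=\Gal(F/K(\zeta+\zeta\inv)).
\end{gather*}

If $G/C$ is cyclic, put $\rho=1$ and $B=C$, and choose $\sigma\in G$ with
$G/C=\GEN{\sigma C}$. If it is not, then $p^a=2$, and we choose
$\rho,\sigma\in G$ and $B\le C$ with $\rho(\zeta)=\zeta\inv$,
$\sigma(\zeta_4)=\zeta_4$ and
$$G/C=\GEN{\rho C}\times\GEN{\sigma C},\qquad D=\GEN{\rho}\times B,\qquad
C=\GEN{\rho^2}\times B.$$
(To obtain $\rho$ and $B$, take a basis of $D$ consisting of elements of prime
power order. Let $\rho$ have least order among the basis elements outside $C$,
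and multiply the others outside $C$ by $\rho$.) Any such choice will do.

For $\psi\in\Gamma$ let $f(\psi)=|\psi G|$, and consider the norm map
$$N_\psi:W\to W,\qquad N_\psi(\xi)=\prod_{i=0}^{f(\psi)-1}\psi^i(\xi).$$
Define integers $d(\psi)$, $\nu(\psi)$ and a subgroup $T(\psi)$ of $B$ by
\begin{gather*}
p^{d(\psi)}=|\{\xi\in W:\psi(\xi)=\xi\}|,\qquad p^{\nu(\psi)}=|N_\psi(W)|,\\
T(\psi)=\{\eta\in B:\eta^{p^{\nu(\psi)}}\in B^{p^{d(\psi)}}\}.
\end{gather*}

\begin{maintheorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item $CC(K)_p$ has finite index in $S(K)_p$.
\item Every $\psi\in\Gamma_p$ satisfies
\begin{equation}\label{star}\tag{$*$}
\psi^{f(\psi)\,p^{\nu(\psi)}}\in G^{p^{d(\psi)}}.
\end{equation}
\end{enumerate}
If $G/C$ is cyclic, they are also equivalent to each of the following.
\begin{enumerate}
\item[(3)] $\psi^{f(\psi)}\in\bigcup_{i=0}^{|\sigma C|-1}\sigma^iT(\psi)$ for
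all $\psi\in\Gamma_p$.
\item[(4)] The same holds for all $\psi\in\Gamma_p$ with
$\nu(\psi)<\min\{v_p(\exp B),d(\psi)\}$.
\end{enumerate}
If $G/C$ is not cyclic and $d_0=v_2([K\cap\Q(\zeta):\Q])+2$, they are also
equivalent to the following.
\begin{enumerate}
\item[(5)] For all $\psi\in\Gamma_2\setminus G$,
$$\psi^{f(\psi)}\in\Gal(F/\Q(\zeta_{2^{d_0+1}}))\cap
\bigcup_{i=0}^{|\sigma C|-1}\sigma^i\GEN{\rho,T(\psi)}.$$
\end{enumerate}
\end{maintheorem}

Conditions (1) and (3)--(5) are those of \cite[Theorem 1]{HOR}, with one
correction. In place of $\nu(\psi)$, that paper uses
$$\nu_0(\psi)=\max\{0,a-v_p(f(\psi))\}.$$
The two agree on $\Gamma_p$ whenever $p$ is odd or $\zeta_4\notin K$
(Remark~\ref{compare}), and then we recover the original statement exactly. If
$p=2$ and $\zeta_4\in K$, the statement with $\nu_0$ is false in general:
$K=\Q(\zeta_4,\sqrt5)$ is a counterexample (Example~\ref{counter}). All
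references to \cite{HOR} are to the arXiv version. We read the word ``minimum''
in its definitions of $a$ and $s$ as a misprint for ``maximum'', as its proofs
require.

The simplification comes from Lemma~\ref{central}, which moves the values of
the factor set into $K$, uniformly in $p$. After that the Galois action on the
factor set is trivial, and a local index is determined by one commutator and
one power. Reductions of this kind go back to Janusz \cite{Jan1}. The device we
use is the one behind Sah's lemma in group cohomology, familiar also from short
proofs of Schinzel's theorem on abelian binomials. Lemma~\ref{local} is a
version of the classical computation of tame local indices found in \cite{Yam}
and \cite{Jan2}. Theorem~\ref{indices} recovers in a single formula the
unramified case of the main result of \cite{HOR2}; the ramified primes, also
treated there, are not needed. The passage from local indices to finiteness in
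Corollary~\ref{finite} follows \cite{HOR}.

\section{Local indices in $S(K)$ and in $CC(K)$}

Besides the Brauer--Witt Theorem and Dirichlet's theorem on primes in
progressions, we use only the following textbook facts \cite{Rei,Ser}. We write
$(M/K,x)$ for the cyclic algebra defined by a cyclic extension $M/K$, a
generator of its Galois group and $x\in K^*$.
\begin{enumerate}
\item[(a)] The class of a crossed product is multiplicative in the factor set
and is unchanged by inflation. The order of the class of $(M/K,x)$ is the order
of $x$ modulo norms from $M$. If $K\subseteq M'\subseteq M$, the $[M:M']$-th
power of this class is the class of $(M'/K,x)$. The same holds over any field.
\item[(b)] The Brauer group of a completion of $K$ embeds in $\Q/\Z$, and the
index of a class in it equals its order. A class over $K$ splits at almost all
places and is determined by its local classes.
\item[(c)] A crossed product $(E/K,\alpha)$ splits at every finite prime that
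is unramified in $E$ and at which the values of $\alpha$ are units. In a
totally and tamely ramified cyclic extension of local fields of degree $e$, a
unit is a norm if and only if its residue is an $e$-th power.
\end{enumerate}

From now on $E$ denotes a field $\Q(\zeta_N)$, with $N$ a multiple of
$\lcm(m,p^{a+b})$. In particular $F\subseteq E$.

\begin{lemma}\label{central}
Every class in $S(K)_p$ contains an algebra $(E/K,\alpha)$ such that $\alpha$
takes its values in $W$. In particular, $p^a$ annihilates $S(K)_p$. For a class
in $CC(K)_p$ one may also require that $\alpha(g,h)=\alpha(h,g)$ for all $g,h$.
\end{lemma}

\begin{proof}
Represent the class by a cyclotomic algebra. After taking the $p$-part of the
factor set and inflating, we may assume that it has values in $\mu_{p^k}$ for
some $k\ge1$, and that $\mu_{p^{a+k}}\subseteq E$. Choose $\tau\in\Gal(E/K)$
that moves $\zeta_{p^{a+1}}$. The endomorphism $\xi\mapsto\tau(\xi)/\xi$ of
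$\mu_{p^{a+k}}$ has kernel $W$, so its image is $\mu_{p^k}$. As $\Gal(E/K)$ is
abelian, $u_\tau u_gu_\tau\inv u_g\inv\in\mu_{p^k}$ for every $g$. Hence there
is $\xi_g\in\mu_{p^{a+k}}$ such that $v_g=\xi_gu_g$ commutes with $u_\tau$. The
values $v_gv_hv_{gh}\inv$ of the new factor set lie in $\mu_{p^{a+k}}$ and
commute with $u_\tau$. So they lie in $W$.

A cyclic cyclotomic algebra has the form $(M/K,\xi)$, with $\xi$ a root of
unity of $K$. Thus $CC(K)_p$ is generated by such classes with $\xi\in W$.
Their standard factor sets are symmetric and $W$-valued, and both properties
are preserved by inflation and by products.
\end{proof}

Let $r$ be a prime not dividing $m$. Then $r$ is odd, different from $p$ and
unramified in $F$. Let $\psi=\psi_r\in\Gamma$ be the automorphism that raises
the roots of unity of $F$ to the $r$-th power, and abbreviate $f(\psi)$,
$d(\psi)$, $\nu(\psi)$ to $f$, $d$, $\nu$. The residue fields of $K$ over $r$
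have $r^f$ elements.

Inflating if necessary, write $N=r^kN'$ with $k\ge1$ and $r\nmid N'$, and put
$E'=\Q(\zeta_{N'})$. Then
$$\Gal(E/K)=H\times\GEN{\theta},$$
where $H=\Gal(E/K(\zeta_{r^k}))\cong\Gal(E'/K)$, and
$\GEN\theta=\Gal(E/E')$ has order $e=r^{k-1}(r-1)$. Let $\tilde\psi$ be the
automorphism of $E$ that fixes $\zeta_{r^k}$ and sends $\zeta_{N'}$ to
$\zeta_{N'}^r$. Then $\phi=\tilde\psi^f\in H$ is the Frobenius automorphism of
$E'/K$ at every prime over $r$.

If $\alpha$ is $W$-valued, then $W$ and the $u_g$ generate a \emph{central}
extension of the abelian group $\Gal(E/K)$ by $W$. Therefore
$$\xi_\alpha=u_\theta^{\,e}\quad\text{and}\quad
\lambda_\alpha(g)=u_gu_\theta u_g\inv u_\theta\inv
=\alpha(g,\theta)/\alpha(\theta,g)$$
lie in $W$, and $\lambda_\alpha$ is a homomorphism. Since $u_\theta^{\,e}$ is
central, $\lambda_\alpha^e=1$. As $r\ne p$, this gives
$\lambda_\alpha^{r-1}=1$, which means that $\lambda_\alpha$ takes values in
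$\mu_{p^d}$. Put
$$\delta(\alpha)=\lambda_\alpha(\phi)\inv N_\psi(\xi_\alpha)\in W.$$
For fixed $E$ and $\theta$, the map $\delta$ is multiplicative in $\alpha$.

\begin{lemma}\label{local}
If $\alpha$ is $W$-valued, then the index of $(E/K,\alpha)$ at each prime of
$K$ over $r$ is the order of $\delta(\alpha)$.
\end{lemma}

\begin{proof}
Let $\mathfrak R$ be a prime of $E'$ over $r$, and let $\mathfrak r$ be the
prime of $K$ below it. By Hilbert's Theorem 90 there is a nonzero $y\in E'$
with $g(y)=\lambda_\alpha(g)\inv y$ for all $g\in H$. After multiplying $y$ by
a power of $r$, we may assume that it is a unit at $\mathfrak R$. The element
$v=yu_\theta$ commutes with $E'$ and with $u_g$ for $g\in H$, and so does
$\zeta_{r^k}$. Hence $x=v^e=y^e\xi_\alpha$ belongs to $K$, and
$$(E/K,\alpha)=(E'/K,\alpha|_{H\times H})\otimes_K(K(\zeta_{r^k})/K,x).$$

By (c), the first factor splits at $\mathfrak r$. The local class of the second
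therefore has $p$-power order. This order is unchanged on taking the
$r^{k-1}$-th power, which by (a) is the local class of $(K(\zeta_r)/K,x)$. Now
$K(\zeta_r)/K$ is totally and tamely ramified at $\mathfrak r$, of degree
$r-1$. By (a) and (c), the index we want is the order of the residue of
$x^{(r^f-1)/(r-1)}$. Modulo $\mathfrak R$ we have
$y^{r^f-1}\equiv\phi(y)/y=\lambda_\alpha(\phi)\inv$, and so
$$x^{(r^f-1)/(r-1)}\equiv
\lambda_\alpha(\phi)^{-r^{k-1}}\,\xi_\alpha^{1+r+\dots+r^{f-1}}
=\delta(\alpha).$$
Reduction modulo $\mathfrak R$ is injective on $W$, and the lemma follows.
\end{proof}

\begin{theorem}\label{indices}
Let $r\nmid m$ be a prime, and keep the notation above. At each prime of $K$
over $r$:
\begin{enumerate}
\item the largest index of a class in $CC(K)_p$ is $p^\nu$;
\item the largest index of a class in $S(K)_p$ is
$\max\{p^\nu,|\psi^fG^{p^d}|\}$.
\end{enumerate}
Moreover, suppose that $c\in S(K)_p$ has index at most $p^\nu$ over $r$. Then
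there is $c'\in CC(K)_p$, split at every finite prime not over $r$, such that
$cc'$ splits at all primes over $r$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{central} and~\ref{local}, it suffices to determine the values of
$\delta$. Let $V=N_\psi(W)$, the subgroup of order $p^\nu$ of the cyclic group
$W$.

If $\alpha$ is symmetric, then $\lambda_\alpha=1$ and $\delta(\alpha)\in V$.
For $\xi\in W$, the standard factor set of $(K(\zeta_{r^k})/K,\xi)$, inflated
to $E$, has $\delta=N_\psi(\xi)$. This proves (1). It also proves the last
assertion: if $c$ is given by $\alpha$, then $\delta(\alpha)\in V$, and we take
for $c'$ the class of this cyclic algebra with
$N_\psi(\xi)=\delta(\alpha)\inv$.

For (2), let $X=\{\chi(\psi^f):\chi\in\Hom(G,\mu_{p^d})\}$. By duality, $X$ is
the subgroup of $W$ of order $|\psi^fG^{p^d}|$. Given
$\chi\in\Hom(G,\mu_{p^d})$, take $E=F(\zeta_r)$, so that
$\Gal(E/K)=G\times\GEN\theta$, and put
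$$\alpha(g\theta^i,h\theta^j)=\chi(g)^j\qquad(g,h\in G).$$
This is well defined because $p^d$ divides $r-1$, and it is a factor set
because it is bimultiplicative. It has $\xi_\alpha=1$ and
$\delta(\alpha)=\chi(\psi^f)\inv$. Thus every element of $X$ is a value of
$\delta$.

It remains to show that $\lambda(\phi)\in XV$ for every $E$ and every
homomorphism $\lambda:\Gal(E/K)\to\mu_{p^d}$. Write $N=N_1N_2$, where $N_1$ has
the same prime divisors as $m$ and $N_2$ is coprime to $m$. Then
$$\Gal(E/K)=G_1\times(\Z/N_2)^*,\qquad G_1=\Gal(\Q(\zeta_{N_1})/K).$$
If $\psi_1$ and $\psi_2$ are the restrictions of $\tilde\psi$ to
$\Q(\zeta_{N_1})$ and $\Q(\zeta_{N_2})$, then $\phi=(\psi_1^f,\psi_2^f)$. Since
$\psi$ fixes $\lambda(\psi_2)$, we have
$\lambda(\psi_2^f)=N_\psi(\lambda(\psi_2))\in V$.

The Sylow $p$-subgroup of the kernel of $G_1\to G$ consists of the units
congruent to $1$ modulo $p^{a+b}$ in the factor $(\Z/p^{v_p(N)})^*$. As
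$p^b>2$, these are $p^a$-th powers of units congruent to $1$ modulo $p^b$. As
$b\ge s$, the latter fix $L$ and so belong to $G_1$. Hence $\lambda|_{G_1}$
factors through $G$, and $\lambda(\psi_1^f)\in X$.
\end{proof}

\begin{corollary}\label{finite}
$CC(K)_p$ has finite index in $S(K)_p$ if and only if every $\psi\in\Gamma$
satisfies \eqref{star}.
\end{corollary}

\begin{proof}
Condition \eqref{star} for $\psi_r$ says that the two maxima in
Theorem~\ref{indices} coincide. Suppose that it always holds. Applying the last
assertion of that theorem finitely many times, we see that each coset of
$CC(K)_p$ contains a class that splits outside the infinite places and the
primes dividing $m$. Such classes are annihilated by $p^a$, so by (b) there are
finitely many.

Conversely, suppose that the index is finite, and fix coset representatives.
Given $\psi\in\Gamma$, Dirichlet's theorem provides a prime $r\nmid m$ with
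$\psi_r=\psi$ over which all the representatives split. The two maxima then
coincide at $r$.
\end{proof}

\section{Examples}

We apply Corollary~\ref{finite} with $p=2$ to two fields, identifying $\Gamma$
with a group of units of residue classes.

\begin{example}
$K=\Q(\sqrt2)$. Here $a=1$, $F=\Q(\zeta_{128})$ and
$G=\{t:t\equiv\pm1\bmod 8\}$, and $G/C$ is not cyclic. For $\psi=5$ we have
$f(\psi)=2$, $d(\psi)=1$ and $\nu(\psi)=0$. The elements of $G^2$ are congruent
to $1$ modulo $16$, and $\psi^2=25$ is not. So $[S(K)_2:CC(K)_2]=\infty$.
\end{example}

\begin{example}\label{counter}
$K=\Q(\zeta_4,\sqrt5)$. Here $m=20$, $a=s=b=2$, $F=\Q(\zeta_{80})$ and
$$G=\{t:t\equiv1\bmod4,\ t\equiv\pm1\bmod5\}.$$
The group $G/C$ is cyclic and $B=C$ has order $2$. Since $\Gal(K/\Q)$ has
exponent $2$, every $\psi\in\Gamma$ has $\nu_0(\psi)\ge1=v_2(\exp B)$. With
$\nu_0$ in place of $\nu$, conditions (3) and (4) of Theorem~\ref{main} would
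therefore hold trivially.

However, the index is infinite. Let $r\equiv7\bmod20$ be a prime and
$\psi=\psi_r$. Then $f(\psi)=2$, $d(\psi)=1$ and
$N_\psi(\zeta_4)=\zeta_4^{1+r}=1$, so $\nu(\psi)=0$. Every element of $G^2$
fixes $\zeta_5$, whereas $\psi^2$ inverts it. Thus \eqref{star} fails.

Concretely, all of $CC(K)_2$ splits over $r$. On the other hand, let $\chi$ be
the quadratic character of $K(\zeta_5)/K$. The Schur class attached to $\chi$
in the proof of Theorem~\ref{indices} is that of the quaternion algebra
$\bigl(-r,(\zeta_5-\zeta_5\inv)^2\bigr)_K$, and it ramifies over $r$.
\end{example}

\section{Finiteness of the index of $CC(K)_p$ in $S(K)_p$}

What remains is a translation of \eqref{star} inside the finite abelian group
$\Gamma$.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(1) is equivalent to (2).} By Corollary~\ref{finite}, we need only show
that (2) implies \eqref{star} for every $\psi\in\Gamma$. If $\psi$ moves
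$\zeta_p$, then $d(\psi)=0$ and there is nothing to prove. Otherwise write
$\psi=\psi'\psi''$, with $\psi'\in\Gamma_p$ and $\psi''$ of order prime to $p$.
Then $\psi''$ fixes $W$, the integer $n=f(\psi'')$ is prime to $p$, and
$f(\psi)=nf(\psi')$. Hence $N_\psi=N_{\psi'}^{\,n}$, and $\psi$ and $\psi'$
have the same $d$ and $\nu$. Elements of $G$ of order prime to $p$ lie in
$G^{p^d}$, so \eqref{star} for $\psi'$ implies \eqref{star} for $\psi$.

\smallskip
Put $q=|\sigma C|$. For the other equivalences we need that
\begin{equation}\label{sigma}
p^a\mid q\qquad\text{and}\qquad\sigma^q\in C^{p^a}.
\end{equation}
Let $z\in\Gal(F/L)$ be given by $z(\zeta)=\zeta^{1+p^b}$. Both $z$ and $zC$
have order $p^a$. Moreover $zC\in\GEN{\sigma C}$. This is clear if $G/C$ is
cyclic; otherwise $\GEN{\sigma C}$ is the stabilizer of $\zeta_4$ in $G/C$, and
$b\ge2$. Hence $p^a\mid q$ and $\sigma^{q/p^a}\in\GEN zC$, which gives
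\eqref{sigma}.

Now fix $\psi\in\Gamma_p$, and write $f$, $d$, $\nu$ for its invariants.

\smallskip
\emph{The case where $G/C$ is cyclic.} There is a unique expression
$\psi^f=\sigma^j\eta$ with $0\le j<q$ and $\eta\in B$. Condition (3) for $\psi$
says that $\eta^{p^\nu}\in B^{p^d}$.

We first show that $p^d$ divides $jp^\nu$. Let $\omega\in\GEN\zeta$ have order
$p^{a+d}$. The subgroup of $\GEN\zeta$ fixed by $\sigma$ is $W$, so
$\varepsilon=\sigma(\omega)/\omega$ has order exactly $p^d$; in particular
$\varepsilon\in W$. Also $\psi(\omega)/\omega\in W$, because $\psi$ fixes
$\omega^{p^a}$. Therefore
$$\varepsilon^j=\psi^f(\omega)/\omega=N_\psi\bigl(\psi(\omega)/\omega\bigr)$$
has order dividing $p^\nu$, as required.

It follows that \eqref{star} is equivalent to $\eta^{p^\nu}\in G^{p^d}$. But
$B\cap G^{p^d}=B^{p^d}$. Indeed, if $(\sigma^i\eta')^{p^d}\in B$ with
$\eta'\in B$, then $\sigma^{ip^d}$ is a power of $\sigma^q$, and so lies in
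$B^{p^d}$ by \eqref{sigma}. Thus (2) and (3) are equivalent. Finally, if
$\nu\ge\min\{v_p(\exp B),d\}$ then $T(\psi)=B$, and (3) holds automatically for
$\psi$. So (3) and (4) are equivalent.

\smallskip
\emph{The case where $G/C$ is not cyclic.} Now $W=\{\pm1\}$ and $d=1$. If
$\psi\in G$, then $\nu=1$ and \eqref{star} is trivial. Let $\psi\notin G$. Then
$f$ is even, $\nu=0$ and $T(\psi)=B^2$, and \eqref{star} says that
$\psi^f\in G^2$.

Every element of $G$ can be written uniquely as $\rho^i\sigma^j\eta$, with
$0\le i<|\rho|$, $0\le j<q$ and $\eta\in B$. By \eqref{sigma}, it lies in $G^2$
exactly when $i$ and $j$ are even and $\eta\in B^2$. For the element $\psi^f$
the exponent $i$ is even, since a square in $\Gamma$ fixes $\zeta_4$. The union
in (5) contains $\psi^f$ if and only if $\eta\in B^2$.

To interpret the parity of $j$, let $\sigma(\zeta)=\zeta^c$. Since
$\sigma\notin C$ and $\sigma$ fixes $\zeta_4$, we have $2\le v_2(c-1)<a+b$. The
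image $\GEN{-1,c}$ of $G$ in $\Gal(\Q(\zeta)/\Q)$ has index $2^{v_2(c-1)-2}$,
and this index is $[K\cap\Q(\zeta):\Q]$. Hence $v_2(c-1)=d_0$. As
$\psi^f(\zeta)=\zeta^{c^j}$, we see that $\psi^f$ fixes $\zeta_{2^{d_0+1}}$ if
and only if $j$ is even. So (2) and (5) are equivalent.
\end{proof}

\begin{remark}\label{compare}
Let $\psi\in\Gamma_p$, $f=f(\psi)$ and $\psi(\zeta)=\zeta^t$, so that
$t\equiv1\bmod p$. Then $N_\psi$ is the map $\xi\mapsto\xi^{1+t+\dots+t^{f-1}}$,
whence
$$\nu(\psi)=\max\{0,\,a-v_p(1+t+\dots+t^{f-1})\}.$$
The valuation here equals $v_p(f)$, except when $p=2$, $t\equiv3\bmod4$ and $f$
is even, in which case it is larger. In the exceptional case, if $a=1$, both
$\nu(\psi)$ and $\nu_0(\psi)$ vanish. So $\nu(\psi)\le\nu_0(\psi)$, with
equality unless $p=2$, $\zeta_4\in K$ and $\psi(\zeta_4)\ne\zeta_4$.

This exception is missed in the formula for $\nu(r)$ at the beginning of
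\cite[Section 4]{HOR}; the definition of $\nu(r)$ in \cite{HOR2} is unaffected.
Since $\nu\le\nu_0$, conditions (3) and (4) written with $\nu_0$ are still
necessary for finite index, and still equivalent to each other, for every $K$
with $G/C$ cyclic. Only their sufficiency can fail.
\end{remark}

When $a=1$, which includes the whole non-cyclic case, the criterion becomes
particularly simple.

\begin{corollary}
If $a=1$, then $CC(K)_p$ has finite index in $S(K)_p$ if and only if
$G\cap\Gamma^p=G^p$.
\end{corollary}

\begin{proof}
Condition \eqref{star} is trivial for $\psi\in G_p$. For
$\psi\in\Gamma_p\setminus G$ it reads $\psi^{f(\psi)}\in G^p$, and here
$\psi^{f(\psi)}\in G\cap\Gamma^p$. This gives sufficiency. For necessity it is
enough to consider the elements $\psi^p\in G$ with
$\psi\in\Gamma_p\setminus G$, and for these $f(\psi)=p$.
\end{proof}

\end{document}
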